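# Partitioning tournaments into $4^{k+o(k)}$ powers of paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girão, Korándi and Scott proved that every tournament can be partitioned into at most $2^{10^5k}$ $k$-th powers of directed paths. We reduce this to $O(k^34^k)$. We also show that the optimal number of paths is determined, up to a factor $O(k^3)$, by the extremal problem for a single long path power, and we improve the best known bound for that problem from about $n/2^{3.9k}$ to $n/(200k4^k)$. Finally, we show that large $\varepsilon$-intransitive tournaments contain the $k$-th power of a cycle of length $(4-o(1))\varepsilon n$. The constant $4$ is optimal; the previous constant was $1/1500$.

## 1. Introduction

A *$k$-path* in a tournament is a sequence of distinct vertices $x_1,\dots,x_\ell$ with $x_i\to x_j$ whenever $0<j-i\le k$. In other words, it is the $k$-th power of a directed path. A *$k$-cycle* is defined in the same way with cyclic indices. We study two quantities:

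- $p(k)$ is the least integer such that the vertex set of every tournament can be partitioned into at most $p(k)$ $k$-paths.
- $\rho(k)$ is the least real number such that, for every $n$, every $n$-vertex tournament has a $k$-path on at least $n/\rho(k)$ vertices.

Clearly $\rho(k)\le p(k)$.

### Previous results

Draganić et al. [2] proved that $\rho(k)\le 2^{4k+6}k$. They remarked that optimizing their proof gives $2^{ck+o(k)}$ with $c\approx3.9$, and asked for the correct exponent. (Theorem 1.1 of [3] quotes their result with exponent $(2+o(1))k$, but [2] does not prove that bound.) They also proved, using random tournaments, that
$$\rho(k)\ge \frac{2^k}{k(k+1)}.\tag{1}$$

Girão, Korándi and Scott [3] proved that $p(k)\le 2^{10^5k}$.

An $n$-vertex tournament is *$\varepsilon$-intransitive* if every ordering of its vertices has at least $\varepsilon n^2$ backward edges. This forces $\varepsilon\le1/4$. The second theorem of [3] gives a $k$-cycle of length at least $\varepsilon n/1500$ in such a tournament when $n\ge\varepsilon^{-41000k}$. Earlier, Girão and Narayanan [4] showed that for $k\ge3$, the condition $n\ge C_k\varepsilon^{-\lceil k/2\rceil}$ forces a cyclic triangle blown up by transitive $k$-sets, and hence a $k$-cycle of length $3k$.

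To my knowledge these are the best previous bounds.

### New results

**Theorem 1.** For every $k\ge1$, every tournament can be partitioned into at most $10^7k^34^k$ $k$-paths.

**Theorem 2.** For every $k\ge1$, we have $\rho(k)\le p(k)\le10^5k^3\rho(k)$.

**Theorem 3.** For every $k\ge1$, we have $\rho(k)\le200k4^k$.

**Theorem 4.** Let $k\ge1$, $s=\max\{2,\lceil k/2\rceil\}$, $\varepsilon>0$ and $0<\delta\le1$. Every $\varepsilon$-intransitive tournament on
$$n\ge\left(\frac{2^{150}}{\delta^3\varepsilon}\right)^{s}$$
vertices contains a $k$-cycle of length at least $(4-\delta)\varepsilon n$.

For example, $n\ge\varepsilon^{-76s}$ already gives length $3\varepsilon n$. So Theorem 4 improves the cycle theorem of [3] for all $k$ and $\varepsilon$.

The constant $4$ is optimal, by a construction from [3]. Take $g$ random tournaments on $n/g$ vertices each, and direct all edges between them from left to right. For fixed $g$ and large $n$, this is $\varepsilon$-intransitive with $\varepsilon=(1-o(1))/(4g)$. Every cycle has at most $n/g=(4+o(1))\varepsilon n$ vertices.

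Two questions remain open. Theorem 2 shows that $p(k)$ and $\rho(k)$ have the same exponential growth, but we only place it between $2^k$ and $4^k$. We also do not determine the best exponent of $1/\varepsilon$ in Theorem 4; by [3] it is at least $k/50$ for large $k$.

## 2. Notation and median orders

A *$k$-block* is a transitive set of $k$ vertices, listed in its transitive order. Any $2^k$ vertices contain a $k$-block. We write $e(A,B)$ for the number of edges from $A$ to $B$, and $A\Rightarrow B$ if $a\to b$ for all $a\in A$ and $b\in B$. The sets $N^+(X)$ and $N^-(X)$ are the *common* out- and in-neighbourhoods of $X$. Both are the whole vertex set when $X=\emptyset$.

For a $k$-path $P$, let $\operatorname{In}(P)$ be the common in-neighbourhood of its first $\min\{k,|P|\}$ vertices. Let $\operatorname{Out}(P)$ be the common out-neighbourhood of its last $\min\{k,|P|\}$ vertices. Disjoint $k$-paths, each with at least $k$ vertices, concatenate to a $k$-path if the first $k$ vertices of each lie in $\operatorname{Out}$ of its predecessor. The same holds cyclically.

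A *median order* $\prec$ is a vertex ordering with the fewest backward edges. Its *windows of size $m$* are the consecutive intervals $I_1\prec\dots\prec I_h$ of $m$ vertices each, where $h=\lfloor n/m\rfloor$. Fewer than $m$ vertices are left over at the end. We use four standard facts.

**(M1)** If $J$ is an interval and $R\subseteq J$, then at least half of the pairs $(x,y)\in R\times(J\setminus R)$ with $x\prec y$ satisfy $x\to y$. Indeed, moving $R$ to the end of $J$ reverses the order of exactly these pairs.

**(M2)** A vertex sends edges to at least half of any interval starting just after it. It receives edges from at least half of any interval ending just before it. These are special cases of (M1).

**(M3)** A vertex of $I_i$ has at least $(r-1)m/2$ out-neighbours in $I_{i+1}\cup\dots\cup I_{i+r}$, and at least $(r-1)m/2$ in-neighbours in $I_{i-r}\cup\dots\cup I_{i-1}$, whenever these windows exist. Indeed, if $j<m$ vertices follow it in $I_i$, then (M2) gives at least $(j+rm)/2-j$ such out-neighbours. The other case is symmetric.

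**(M4)** An interval of $N$ vertices contains at most $N^2/4$ backward edges. Otherwise, reversing it would improve the order.

The *mirror* of a statement is obtained by reversing both the order and all edges.

## 3. A book lemma and long paths

The next lemma finds a transitive set and its common neighbourhood at the same time. It adapts to tournaments the induction on excess density of Gupta, Ndiaye, Norin and Wei [5], which builds on the book algorithm of Campos, Griffiths, Morris and Sahasrabudhe [1].

**Lemma 5.** Let $A$ be a set of vertices of a tournament, and let $(E_a)_{a\in A}$ be events in a finite probability space. Let $0<q<1$ and $k\ge0$. If
$$\Phi:=\sum_{a\in A}\big(\Pr(E_a)-q\big)\ge2^k-1,$$
then some $k$-block $X\subseteq A$ satisfies $\Pr\big(\bigcap_{x\in X}E_x\big)\ge q^k$.

In particular, this holds if $|A|\ge2^k/q$ and $\Pr(E_a)\ge2q$ for every $a\in A$.

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Let $k\ge1$. Deleting every $a$ with $\Pr(E_a)<q$ does not decrease $\Phi$, so assume there is no such $a$. Since $\Phi>0$, the set $A$ is nonempty.

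Put $Z=\sum_a\mathbf 1_{E_a}$. Then
$$\sum_a\Pr(E_a)\,\mathbb E[Z\mid E_a]=\mathbb E[Z^2]\ge(\mathbb EZ)^2=\sum_a\Pr(E_a)\,\mathbb EZ.$$
Hence $\mathbb E[Z\mid E_x]\ge\mathbb EZ$ for some $x\in A$. For this $x$,
$$\sum_{a\ne x}\big(\Pr(E_a\mid E_x)-q\big)\ge\Phi-1\ge2(2^{k-1}-1).$$
One of $A\cap N^+(x)$ and $A\cap N^-(x)$ contributes at least $2^{k-1}-1$ to this sum. Apply induction to that set, with the probability conditioned on $E_x$. Adding $x$ to the resulting $(k-1)$-block, as first or last vertex, gives a $k$-block. Its events hold together with probability at least $\Pr(E_x)q^{k-1}\ge q^k$. ∎

**Proof of Theorem 3.** As in [2], we move along a median order. Put
$$r=2(k+1),\qquad q=\frac12-\frac1r=\frac{k}{2(k+1)},\qquad a=2r2^k,\qquad m=3\cdot2^ka=12(k+1)4^k.$$
Since $q^k\ge2^{-k}/3$, we have $q^km\ge a$. If $n<m$, a single vertex proves the theorem. Otherwise take the windows $I_1,\dots,I_h$ of size $m$, so that $h\ge n/(2m)$.

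Suppose $A\subseteq I_i$, $|A|\ge a$ and $i+r\le h$. By (M3), some $j\in\{i+1,\dots,i+r\}$ satisfies
$$e(A,I_j)\ge\Big(q+\frac1{2r}\Big)|A|m.$$
Apply Lemma 5 with the uniform measure on $I_j$ and $E_v=N^+(v)\cap I_j$. Here $\Phi\ge|A|/(2r)\ge2^k$. We get a $k$-block $X\subseteq A$ with $|N^+(X)\cap I_j|\ge a$.

Start with $A=I_1$ and repeat this step, each time replacing $A$ by $N^+(X)\cap I_j$. When $i+r>h$, take a final $k$-block in $A$. This gives blocks $X_1\Rightarrow\dots\Rightarrow X_b$ in distinct windows, with $br\ge h$. They form a $k$-path on $kb\ge h/4\ge n/(8m)$ vertices. Finally, $8m\le200k4^k$. ∎

## 4. Connecting two sets

We prove a version of the connecting lemma of [3].

**Lemma 6.** Let $a\prec b$ in a median order. Suppose the interval $J$ strictly between them has $N\ge200$ vertices. Then there are at least $N^2/40000$ paths $a\to x\to y\to b$ with $x,y\in J$.

*Proof.* Let $R=N^+(a)\cap J$ and $S=N^-(b)\cap J$. We must bound $e(R,S)$ from below. If $|R\cap S|\ge N/100$, the edges inside $R\cap S$ suffice, as there are at least $|R\cap S|^2/4$ of them.

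Suppose $|R\cap S|<N/100$. By (M2), $|R|,|S|\ge N/2$, so $|J\setminus(R\cup S)|<N/100$. Again by (M2), the first $\lfloor N/2\rfloor$ vertices of $J$ include at least $N/5$ vertices of $R$. The remaining vertices include at least $N/4-N/100\ge N/5$ vertices of $S\setminus R$. So (M1) gives $e(R,J\setminus R)\ge N^2/50$. At most $N^2/100$ of these edges end outside $S$. ∎

**Lemma 7.** Consider windows of size $m$ in a median order, and let $t=2^{45k}$. Let $A\subseteq I_i$ and $B\subseteq I_j$, where $j\ge i+2$, $|A|\ge t$ and $B\neq\emptyset$. Let $F$ be a set disjoint from $A\cup B$ with $|F|\le2^{-21}m$.

Then there are $k$-blocks $X_0,X_1,X_2$ and a set $B'\subseteq B$ such that
$$X_0\subseteq A,\qquad X_0\Rightarrow X_1\Rightarrow X_2\Rightarrow B',\qquad |B'|\ge|B|/t,$$
and the sets $X_0,X_1,X_2,B',F$ are pairwise disjoint.

*Proof.* Put $I=I_i\cup\dots\cup I_j$, $N=|I|\ge3m$ and $\eta=2^{-21}$. At least $N/3$ vertices lie between any $a\in A$ and $b\in B$. By Lemma 6, the number of paths $a\to x\to y\to b$ with $x,y\in I\setminus F$ is at least
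$$N^2/360000-2|F|N\ge3\eta N^2.$$

Let $V_2$ be the set of vertices of $I\setminus F$ with at least $\eta|B|$ out-neighbours in $B$. Let $V_1$ be the set of vertices of $I\setminus F$ with at least $\eta N$ out-neighbours in $V_2$.

Fix $a\in A$. There are at least $3\eta N^2|B|$ such paths from $a$ to $B$. At most $\eta N^2|B|$ of them have $y\notin V_2$, and at most $\eta N^2|B|$ have $y\in V_2$ and $x\notin V_1$. Each $x$ is the second vertex of at most $N|B|$ paths. So $a$ has at least $\eta N$ out-neighbours in $V_1$.

Apply Lemma 5 three times with $q=2^{-22}$, using the uniform measures on $I$, $I$ and $B$ in turn. This gives

- $X_0\subseteq A$ with $|N^+(X_0)\cap V_1|\ge q^kN$;
- $X_1\subseteq N^+(X_0)\cap V_1$ with $|N^+(X_1)\cap V_2|\ge q^kN$;
- $X_2\subseteq N^+(X_1)\cap V_2$ with $|N^+(X_2)\cap B|\ge q^k|B|$.

The applications are valid because $|A|$ and $q^kN$ are at least $2^{23k}\ge2^k/q$. Put $B'=N^+(X_2)\cap B$. Three nonempty sets with $X\Rightarrow Y\Rightarrow Z$ are automatically pairwise disjoint, and $X_0$ and $B'$ lie in different windows. This gives the disjointness. ∎

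## 5. Absorbers

We follow the strategy of [3]: remove as many absorbers as possible, and show that what remains is nearly transitive. The quantitative point is Lemma 9, which bounds the number of exceptional vertices by about $2^k$ even though the windows are far larger. A qualitative statement of this kind appears in [4].

An *absorber* is a disjoint union $Q\cup P_1\cup P_2$ in which

- $Q$ is a $3k$-path on $16^k$ vertices;
- each $P_\nu$ is a $k$-path on at least $k$ vertices, with $Q\subseteq\operatorname{In}(P_\nu)\cap\operatorname{Out}(P_\nu)$.

Reversing all edges turns an absorber into an absorber.

**Lemma 8.** The union of any nonempty family of disjoint absorbers is the vertex set of a single $k$-path.

*Proof.* Consider one absorber, and let $X,Y\subseteq Q$ be disjoint $k$-blocks. Deleting $2k$ vertices from a $3k$-path leaves a $k$-path. Hence
$$Y,\ P_1,\ Q\setminus(X\cup Y),\ P_2,\ X$$
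is a $k$-path that spans the absorber, starts with $Y$ and ends with $X$.

Every tournament has a Hamilton path [7]. So we can order the absorbers in such a way that their sets $Q_1,Q_2,\dots$ satisfy $e(Q_i,Q_{i+1})\ge|Q_i||Q_{i+1}|/2$.

Choose any $k$-block $Y_1\subseteq Q_1$. Given $Y_i$, apply Lemma 5 to $Q_i\setminus Y_i$, with $q=1/4$ and with out-neighbourhoods in $Q_{i+1}$ as the events. Here $\Phi\ge16^k/4-k\ge2^k$. We get a $k$-block $X_i$ with at least $4^k$ common out-neighbours in $Q_{i+1}$. Choose a $k$-block $Y_{i+1}$ among them. In the last absorber, let $X_i$ be any $k$-block in $Q_i\setminus Y_i$. Now concatenate the spanning paths from $Y_i$ to $X_i$. ∎

**Lemma 9.** Let $0<\alpha\le1$. In a tournament with no absorber, take a median order and windows of size $m\ge2^{210k}\alpha^{-k}$. If $j\ge i+6$, then at most $2^{k+4}/\alpha+2$ vertices of $I_i$ have at least $\alpha m$ in-neighbours in $I_j$. The mirror statement also holds.

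*Proof.* Suppose there are more such vertices. Take the uniform measure on $I_j\times(I_{i+1}\cup I_{i+2})$. For each such vertex $u$, let
$$E_u=\{(b,a):b\to u\to a\}.$$
By (M3), $\Pr(E_u)\ge\alpha/4$. Split the vertices $u$ into two sets of size at least $2^{k+3}/\alpha$, and apply Lemma 5 to each with $q=\alpha/8$. This gives disjoint $k$-blocks $Z_1,Z_2\subseteq I_i$.

The intersection of the events of $Z_\nu$ is a product set of density at least $q^k$, so both of its factors have density at least $q^k$. Hence there are sets
$$B_\nu\Rightarrow Z_\nu\Rightarrow A_\nu,\qquad |A_\nu|,|B_\nu|\ge q^km\ge2^{207k},$$
where $B_\nu\subseteq I_j$ and $A_\nu$ lies in one of $I_{i+1}$ and $I_{i+2}$.

Start with $Q^*=I_{i+4}$ and $F=Z_1\cup Z_2$. For $\nu=1,2$, apply Lemma 7 to $A_\nu\setminus F$ and $Q^*$, and then apply its mirror to $B_\nu\setminus F$ and $Q^*$. After each of these four applications, add the three new blocks to $F$ and replace $Q^*$ by the subset obtained. Throughout, $|F|\le14k$ and $F\cap Q^*=\emptyset$.

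For each $\nu$ we now have a chain
$$Q^*\Rightarrow X_2'\Rightarrow X_1'\Rightarrow X_0'\Rightarrow Z_\nu\Rightarrow X_0\Rightarrow X_1\Rightarrow X_2\Rightarrow Q^*.$$
Let $P_\nu$ be the $k$-path formed by its seven blocks. The two paths are disjoint. By Theorem 3,
$$|Q^*|\ge m/2^{180k}\ge2^{30k}\ge16^k\rho(3k).$$
So $Q^*$ contains a $3k$-path $Q$ on $16^k$ vertices. Then $Q\cup P_1\cup P_2$ is an absorber, a contradiction. ∎

## 6. Proof of Theorems 1 and 2

Write $\rho=\rho(k)$, and set
$$\sigma=2^{210k},\qquad m=\sigma^{3k},\qquad L=\lceil500k^2\rho\rceil+66k2^k.$$
We will prove that
$$p(k)\le40L.\tag{2}$$
Together with Theorem 3, this gives Theorem 1. Since (1) gives $2^k\le2k^2\rho$, it also gives Theorem 2.

By Theorem 3, $L\le2^{20k}$. Repeatedly removing a longest $k$-path partitions any $N$ vertices into at most $\rho\ln N+1$ $k$-paths. As $\ln m\le437k^2$, we obtain:

**(G)** Any set of at most $27m$ vertices can be partitioned into at most $500k^2\rho$ $k$-paths.

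Given a tournament, remove a maximal family of disjoint absorbers. By Lemma 8, they account for at most one $k$-path. The remaining tournament has no absorber. Take a median order of it, with windows $I_1,\dots,I_h$ of size $m$.

### Step 1: a reservoir

We choose sets $S_i\subseteq I_i$ of size $\sigma$ with two properties.

**(R1)** $S_i\Rightarrow S_j$ whenever $6\le j-i\le26k$.

**(R2)** Let $Z\subseteq I_j$ with $|j-i|\le13$ and $|Z|\le k$, and let $C$ be $N^+(Z)$ or $N^-(Z)$. If $|C\cap I_i|\ge m/8$, then $|C\cap S_i|\ge\sigma/32$.

Call $v\in I_i$ *clean* if it has fewer than $m/\sigma^2$ in-neighbours in each $I_j$ with $6\le j-i\le26k$. Since $m\ge\sigma^{2k+1}$, Lemma 9 applies with $\alpha=\sigma^{-2}$. So at most $26k(2^{k+4}\sigma^2+2)\le m/32$ vertices of $I_i$ are not clean.

We choose $S_1,S_2,\dots$ in order, using only clean vertices. When choosing $S_i$, we also exclude every vertex that sends an edge to some $S_j$ with $6\le i-j\le26k$. This ensures (R1), and it excludes at most $26k\sigma\cdot m/\sigma^2\le m/32$ further vertices.

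Take a uniformly random $\sigma$-subset of the vertices still available. Each set $C$ in (R2) contains at least a $1/16$ fraction of those vertices. By Hoeffding's inequality for sampling without replacement [6],
$$\Pr\big(|C\cap S_i|<\sigma/32\big)\le e^{-2\sigma/32^2}=e^{-\sigma/512}.$$
There are at most $54(m+1)^k\le2^{700k^3}<e^{\sigma/512}$ sets $C$. So some choice of $S_i$ satisfies (R2).

### Step 2: partitioning each window

Call $i$ *inner* if $14\le i\le h-13$. For each inner $i$, we partition $I_i\setminus S_i$ into $k$-paths $P_{i,1},\dots,P_{i,L}$, some possibly empty. Each such path $P$ will satisfy
$$|\operatorname{In}(P)\cap I_{i-d}|\ge m/8\quad\text{and}\quad|\operatorname{Out}(P)\cap I_{i+d'}|\ge m/8\tag{3}$$
for some $d,d'\in\{6,\dots,13\}$.

Call $v\in I_i$ *exceptional* if it has at least $m/(2k)$ in-neighbours in $I_{i+6}$ or at least $m/(2k)$ out-neighbours in $I_{i-6}$. By Lemma 9 with $\alpha=1/(2k)$, there are at most $64k2^k+4\le66k2^k$ exceptional vertices in $I_i$.

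Each exceptional vertex outside $S_i$ forms a path by itself. By (M3) with $r=13$, it has at least $6m-5m=m$ out-neighbours in the eight windows $I_{i+6},\dots,I_{i+13}$. The mirror statement holds for in-neighbours, so (3) follows.

Partition the other vertices of $I_i\setminus S_i$ using (G). Any set of at most $k$ non-exceptional vertices has at least $m/2$ common out-neighbours in $I_{i+6}$ and at least $m/2$ common in-neighbours in $I_{i-6}$. So these paths satisfy (3) with $d=d'=6$. Add empty paths to bring the total to $L$.

### Step 3: joining the paths

For each $P=P_{i,\nu}$, with $d,d'$ as in (3), choose $k$-blocks
$$X\subseteq\operatorname{In}(P)\cap S_{i-d},\qquad Y\subseteq\operatorname{Out}(P)\cap S_{i+d'}.$$
Each $S_j$ has to supply at most $16L$ blocks, and $\sigma/32\ge16kL+2^k$. So by (R2) we can choose all these blocks greedily to be disjoint.

By (R1), $X\Rightarrow Y$. Thus $P^*_{i,\nu}=(X,P,Y)$ is a $k$-path, even if $P$ has fewer than $k$ vertices.

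The last block of $P^*_{i,\nu}$ and the first block of $P^*_{i+32,\nu}$ lie in reservoir sets whose indices differ by between $6$ and $20$. By (R1), the two paths can be concatenated. Doing this for each $\nu$ and each residue of $i$ modulo $32$ gives at most $32L$ $k$-paths.

### Step 4: the remaining vertices

At least $\sigma-16kL\ge L$ vertices of each $S_j$ are unused. By (G), splitting paths if necessary, partition them into exactly $L$ nonempty $k$-paths $R_{j,1},\dots,R_{j,L}$.

For each $\nu$ and each residue of $j$ modulo $6$, concatenate the paths $R_{j,\nu}$ in increasing order of $j$. Two vertices at distance at most $k$ in this sequence lie either in the same $R_{j,\nu}$, or in reservoir sets whose indices differ by between $6$ and $6k$. By (R1), the sequence is a $k$-path. This gives at most $6L$ paths.

Every vertex still uncovered lies outside the inner windows. There are fewer than $27m$ of them, so (G) partitions them into at most $L$ paths.

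In total we have used at most $1+32L+6L+L\le40L$ paths. This proves (2). ∎

## 7. Proof of Theorem 4

A $2s$-cycle is also a $k$-cycle, so in this section we assume $k=2s\ge4$.

### 7.1 Jumping backwards

**Lemma 10.** Let $U,W$ be disjoint sets of at most $m$ vertices each, with $e(W,U)\ge\beta m^2$ and $\beta>0$. Let $w$ be a positive integer with $\beta^sm\ge2^{3s+6}w$. Then some $k$-block $Z\subseteq U\cup W$ satisfies
$$|N^-(Z)\cap W|\ge w\quad\text{and}\quad|N^+(Z)\cap U|\ge w.$$

*Proof.* Let $\tau_j(S)$ be the number of $j$-blocks in a set $S$, with $\tau_0(S)=1$.

*Counting blocks.* Suppose $|S|\ge2^s$. For a $(j-1)$-block $X\subseteq S$, put $d_X=|N^+(X)\cap S|$. Then $\tau_j=\sum_Xd_X$ and $\tau_{j+1}=\sum_X\binom{d_X}2$. By convexity,
$$\frac{\tau_{j+1}}{\tau_j}\ge\frac12\Big(\frac{\tau_j}{\tau_{j-1}}-1\Big).$$
By induction, for $1\le j\le s$,
$$\frac{\tau_j(S)}{\tau_{j-1}(S)}\ge\frac{|S|}{2^{j-1}}-1\ge\frac{|S|}{2^s}.\tag{4}$$
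It follows that every set $S$, of any size, satisfies
$$\tau_s(S)\ge(|S|/2^s)^s-1.\tag{5}$$

*Most blocks extend.* Put $w_1=2^{s+3}w$. We claim that at most
$$\tau_s(S)/4+w_1^s\tag{6}$$
of the $s$-blocks in $S$ have fewer than $w$ common out-neighbours in $S$. This is clear if $|S|<w_1$. Otherwise, fix the first $s-1$ vertices $X$ of such a block. Its last vertex has out-degree less than $w$ in the tournament on $N^+(X)\cap S$, and any tournament has at most $2w$ vertices of out-degree less than $w$. So there are at most $2w\tau_{s-1}(S)$ such blocks, which is at most $\tau_s(S)/4$ by (4). The bound (6) also holds for in-neighbours.

*Counting pairs of blocks.* Let $H$ be the number of pairs of $s$-blocks $Y\subseteq W$ and $X\subseteq U$ with $Y\Rightarrow X$. Write $U_Y=N^+(Y)\cap U$ and $W_X=N^-(X)\cap W$. Define $U_y$ in the same way for a tuple $y\in W^s$, with repetitions allowed. Two applications of convexity give
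$$\sum_y|U_y|=\sum_{u\in U}|N^-(u)\cap W|^s\ge m(\beta m)^s,\qquad\sum_y|U_y|^s\ge m^s(\beta^sm)^s.$$
By double counting, $\sum_X|W_X|^s=\sum_y\tau_s(U_y)$. Using (5) twice, we obtain
$$H=\sum_X\tau_s(W_X)\ge m^s\Big(\big(\beta^sm/4^s\big)^s-2\Big)\ge m^s\big((8w_1)^s-2\big)>4m^sw_1^s.$$

By (6), at most $H/4+m^sw_1^s$ of the pairs have $|N^+(X)\cap U_Y|<w$. The same bound holds for the pairs with $|N^-(Y)\cap W_X|<w$. So some pair has neither defect, and $Z=Y\cup X$ is the required block. ∎

### 7.2 Covering a run of windows

Fix a median order and windows of size $m$. A pair of indices $i<j$ is *$\beta$-heavy* if $e(I_j,I_i)\ge\beta m^2$. It *spans* the index $x$ if $i+4\le x\le j-4$.

**Lemma 11.** Let $\beta>0$ and $r\ge2$. Suppose that each of $r$ consecutive indices is spanned by some $\beta$-heavy pair, and that $\beta^sm\ge2^{60k}r^2$. Then there is a $k$-cycle on at least $(r-1)m$ vertices.

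*Proof.* Let the indices be $a,a+1,\dots,b$, and note that $\beta\le1$. Put
$$g=2^{20k},\qquad f=2^{23k}r^2,\qquad w=2^{47k}r^2.$$
Since $k\ge4$, Theorem 1 gives $p(5k)\le g$.

*Jumps.* For each $x\in[a,b]$, apply Lemma 10 repeatedly to a heavy pair spanning $x$ to obtain $rg$ blocks. We call them *$x$-jumps*. All jumps can be chosen disjoint. Indeed, they use at most $kr^2g\le f$ vertices, deleting these destroys at most $fm\le\beta m^2/2$ edges of a heavy pair, and $(\beta/2)^sm\ge2^{3s+6}w$.

Each $x$-jump has an *entry set* of $w$ common in-neighbours in a window of index at least $x+4$. It has an *exit set* of $w$ common out-neighbours in a window of index at most $x-4$.

*Pieces.* In each of $I_a,\dots,I_b$, partition the vertices not in jumps into at most $g$ $5k$-paths. Discard those with fewer than $20k$ vertices, and call the others *pieces*. There is at least one piece, since $kr^2g+20krg<m$.

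Consider the first $5k$ vertices of a piece. By (M3), a uniformly random vertex of the two preceding windows sends on average at least $5k/4$ edges to them. It therefore sends at least $k$ edges with probability at least $1/16$. So some $k$ of these $5k$ vertices have at least $2^{-5k-4}m\ge w$ common in-neighbours in a single window, of index at least $a-2$. These in-neighbours form the entry set of the piece. *Mark* the other $4k$ vertices.

Treat the last $5k$ vertices in the mirror way. This marks $4k$ more vertices and gives an exit set in a window of index at most $b+2$.

*Links.* Arrange the pieces cyclically. After each piece, insert a $b$-jump, a $(b-1)$-jump, and so on down to an $a$-jump, using no jump twice. The resulting cyclic list has at most $2r^2g$ items. For any two consecutive items, the entry window of the second has index at least two more than the exit window of the first.

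Let $F$ initially consist of all jumps, together with the first and last $10k$ vertices of every piece. For each pair of consecutive items in turn, apply Lemma 7 to the exit set of the first and the entry set of the second, both with $F$ removed. Choose a further $k$-block $X_3$ in the resulting set $B'$. We call
$$X_0\Rightarrow X_1\Rightarrow X_2\Rightarrow X_3$$
a *link*. Add its $4k$ vertices to $F$. For each of them that lies on a piece, also add to $F$ all vertices within distance $5k$ of it along that piece.

At all times
$$|F|\le kr^2g+20krg+2r^2g\cdot4k(10k+1)\le110k^2r^2g\le f.$$
Since $f\le2^{-21}m$ and $w-f\ge2^{46k}$, Lemma 7 always applies and gives $|B'|\ge2^k$.

*The cycle.* Delete from the pieces all marked vertices and all vertices used by links. By the choice of $F$, the deleted vertices among any $5k$ consecutive vertices of a piece come from a single link or a single marked end. So there are at most $4k$ of them.

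Consequently, if two surviving vertices were more than $5k$ apart, then at least $k$ vertices between them survive. Each piece therefore remains a $k$-path. Its first $k$ and last $k$ vertices are the ones that define its entry and exit sets.

The pieces, jumps and links now concatenate to a $k$-cycle. A vertex of $I_a\cup\dots\cup I_b$ is missed only if it is marked, lies in an unused jump, or lies in a discarded path. There are at most $kr^2g+20krg<m$ such vertices. ∎

### 7.3 Counting backward edges

Put $D=\varepsilon n$, $\ell=(4-\delta)D$ and $\eta=\delta/512$. Suppose there is no $k$-cycle of length at least $\ell$. We show that a median order has fewer than $Dn=\varepsilon n^2$ backward edges, which is a contradiction.

Choose a power of two $h$ with $1/(\eta\varepsilon)\le h<2/(\eta\varepsilon)$, and let $m=\lfloor n/h\rfloor$. The hypothesis on $n$ and the inequality $s\ge2$ give
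$$\eta D/4\le m\le\eta D,\qquad h\le\eta D,\qquad D\ge2^{150s}\delta^{-3s}.$$
Keep only the first $hm$ vertices, which are still in median order. Fewer than $h$ vertices are removed, so we lose at most $\eta Dn$ backward edges. The *length* of an edge is the difference between the positions of its ends.

**Edges of length at least $80D$.** Assign to a backward edge of length $\lambda\ge80D$ the scale $M\in\{m,2m,4m,\dots\}$ with $10M\le\lambda<20M$. Then $M>4D$ and $M$ divides $hm$. Among the windows of size $M$, the edge joins a pair $i<j$ with $10\le j-i\le20$.

No such pair is $\beta_M$-heavy for $\beta_M=2^{121}M^{-1/s}$. Indeed, the pair spans $i+4$ and $i+5$, and $\beta_M^sM=2^{121s}\ge4\cdot2^{60k}$. So Lemma 11 with $r=2$ would give a $k$-cycle of length at least $M>\ell$.

Hence at most $11(n/M)\beta_MM^2=11\cdot2^{121}nM^{1-1/s}$ edges have scale $M$. As $M$ doubles, this bound grows by a factor of at least $\sqrt2$. Summing over scales $M\le n$, the number of backward edges of length at least $80D$ is at most
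$$2^{127}n^{2-1/s}\le\eta Dn.$$

**Edges of length less than $80D$.** Now use windows of size $m$. Each of these edges joins windows $i\le j$ with $j-i\le81D/m$. There are three cases.

1. If $j-i<8$, the edge has length less than $8m$. There are at most $8mn\le8\eta Dn$ such edges.
2. Pairs $i<j$ that are not $\eta$-heavy contribute at most $(n/m)(81D/m)\eta m^2=81\eta Dn$ backward edges.
3. All other edges belong to $\eta$-heavy pairs with $j-i\ge8$.

For the third case, split the indices spanned by $\eta$-heavy pairs into maximal runs of consecutive integers. Let $r_0=\lceil\ell/m\rceil+1$, so $r_0\le32/\eta$. We have
$$D\ge2^{150s}\delta^{-3s}\ge2^{129s+39}\delta^{-s-3}=2^{120s+12}\eta^{-s-3},$$
and therefore $\eta^sm\ge2^{60k}r_0^2$. By Lemma 11, a run containing $r_0$ indices would give a $k$-cycle of length at least $\ell$. So the size $r$ of every run satisfies $rm\le\ell+m$.

For a pair in the third case, the indices $i+4,\dots,j-4$ lie in a single run $[a,b]$. Its edges therefore lie inside $I_{a-4}\cup\dots\cup I_{b+4}$. By (M4), the third case contributes at most
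$$\sum_{\text{runs}}\frac{(r+8)^2m^2}{4}\le\sum_{\text{runs}}\frac{rm\,(rm+80m)}{4}\le\frac{n(\ell+81m)}4\le\frac{\ell n}4+21\eta Dn$$
backward edges.

Adding all contributions, the median order has at most
$$\frac{\ell n}4+(1+1+8+81+21)\eta Dn=\Big(1-\frac\delta4+\frac{112\,\delta}{512}\Big)Dn<Dn$$
backward edges. This contradiction proves Theorem 4. ∎
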